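\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frw}{\mathfrak{w}}
\newcommand{\FP}{\mathit{FP}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\defeq}{\mathrel{\mathop{:}}=}
\newcommand{\abs}[1]{\lvert #1 \rvert}
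\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\VR}{VR}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[The Rank Theorem without Morse theory]{Finiteness properties of arithmetic\\ groups and approximate groups:\\ The Rank Theorem without Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Rank Theorem of Bux--K\"ohl--Witzel and Hartnick--Witzel, which computes the finiteness length of an $S$-arithmetic (approximate) subgroup of an isotropic absolutely almost simple group when all places in $S$ are finite. On the codimension one skeleton of the associated Euclidean building we construct a continuous field of directions along which the distance to an orbit coarsely decreases. The lower and the upper bound for the finiteness length both follow by flowing along this field. The proof treats all global fields at once and involves neither descending links nor the uniqueness part of reduction theory.
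\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Rank Theorem}
A group is of \emph{type $F_n$} if it has a classifying space with finitely many cells in dimensions up to $n$. It is of \emph{type $\FP_n$} if its trivial module $\Z$ has a projective resolution that is finitely generated in degrees up to $n$. The supremum of all such $n$ is called the \emph{finiteness length}, respectively the \emph{homological finiteness length}.

For $S$-arithmetic subgroups of reductive groups these numbers are infinite over number fields \cite{BS76}, and over function fields they were computed by Bux, K\"ohl and Witzel \cite{BKW13}. Hartnick and Witzel \cite{HW22} discovered that the function field formula persists over number fields if the infinite places are left out of $S$, in which case $\bfG(\calO_S)$ is only an approximate group. The purpose of this article is to give a short proof of the combined statement \cite[Theorem~1.1]{HW22}.

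\begin{theorem}[Rank Theorem]\label{thm:main}
Let $\bfG$ be a non-commutative, absolutely almost simple, isotropic group over a global field $k$ of any characteristic. Let $S$ be a non-empty finite set of finite places of $k$ and put $d \defeq \sum_{s \in S} \rk_{k_s} \bfG$. Then $\bfG(\calO_S)$ is of type $F_{d-1}$ and of type $\FP_{d-1}$, but neither of type $F_d$ nor of type $\FP_d$.
\end{theorem}

\subsection{$S$-arithmetic approximate groups}\label{sec:definitions}
Let us explain the terms in the theorem. As usual, almost simple groups are understood to be connected. Let $\A$ be the adele ring of $k$ and write $\bfG(\A) = G \times H$, where $G \defeq \prod_{s \in S} \bfG(k_s)$ and $H$ is the restricted product over the remaining places. The group $\Gamma \defeq \bfG(k)$ is discrete in $G \times H$. We fix an arbitrary compact symmetric identity neighborhood $W \subseteq H$ and put
\[
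\Lambda \defeq \bfG(\calO_S) \defeq \Gamma \cap (G \times W).
\]
If $k$ is a function field, one may take $W$ to be a subgroup, and then $\Lambda$ is an ordinary $S$-arithmetic group.

An ascending family $(Y_t)_{t>0}$ of non-empty spaces is \emph{essentially $n$-connected} if for every $t$ there is a $t' \ge t$ such that $Y_t \hookrightarrow Y_{t'}$ is trivial on $\pi_i$ for $0 \le i \le n$. Using $\tilde H_i$ instead of $\pi_i$ defines \emph{essentially $n$-acyclic} families. Now choose a proper left-invariant metric on the group generated by $\Lambda$. Let $\VR_t\Lambda$ be the simplicial complex of finite subsets of $\Lambda$ of diameter at most $t$. Following \cite{HW22}, we say that $\Lambda$ is of type $F_n$ (respectively $\FP_n$) if $(\VR_t \Lambda)_t$ is essentially $(n-1)$-connected (respectively essentially $(n-1)$-acyclic). With this indexing one recovers the usual notions for groups, by Brown's criterion \cite{Bro87,Alo94}.

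\subsection{A compression principle}
The group $G$ acts on the product $X$ of the Bruhat--Tits buildings of its factors, which is contractible and has dimension $d$. For a base point $o \in X$ we define the \emph{height} and its sublevel sets by
\begin{equation}\label{eq:height}
h(x) \defeq \dist(x, \Lambda.o) \quad \text{and} \quad X_t \defeq \{x \in X \mid h(x) < t\}.
\end{equation}
Both halves of Theorem~\ref{thm:main} will be deduced from the following statement.

\begin{theorem}[Compression]\label{thm:compression}
There is a constant $L > 0$ with the following property. For every finite simplicial complex $Y$ of dimension at most $d-1$ and every continuous map $f \colon Y \to X$ there is a homotopy $(f_u)_{u \in [0,1]}$ with $f_0 = f$ and $f_1(Y) \subseteq X_L$ such that
\[
h(f_u(y)) \le h(f(y)) + L \quad \text{for all } y \in Y \text{ and } u \in [0,1].
\]
\end{theorem}

The proof has two independent ingredients. The arithmetic one (Proposition~\ref{prop:descent}) attaches to every $d$-simplex $\kappa$ of $X$ a chamber $c_\kappa$ at infinity such that $h$ decreases, up to a bounded error, along rays from $\kappa$ towards chambers opposite to $c_\kappa$. The geometric one (Proposition~\ref{prop:field}) says that for \emph{any} assignment $\kappa \mapsto c_\kappa$ there is a continuous field of directions on the $(d-1)$-skeleton which along $\partial\kappa$ is uniformly opposite to $c_\kappa$. One then flows along this field, pushes back into the $(d-1)$-skeleton, and repeats.

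\subsection{Comparison to earlier work}
The proof in \cite{HW22} first constructs a reduction datum from the two fundamental theorems of reduction theory, Mahler's criterion, and a family of carefully rescaled Busemann functions. It then appeals to the Morse theory of \cite[Sections~1--10]{BKW13}. There a height function is perturbed and refined by a secondary function, following Bux--Wortman \cite{BW11} for the latter, so that descending links can be analyzed with Schulz's theorem on hemisphere complexes \cite{Sch13}.

We use none of this. Besides textbook topology and the basic structure theory of reductive groups and buildings, our only input is Theorem~\ref{thm:siegel}, the classical fact that the translates of a Siegel set cover. It also underlies the earlier proof. The savings have two sources. First, we work in the building at infinity, where chambers can be put in general position, and not in the finite links. Second, we never compare the chambers $c_\kappa$ of neighboring simplices; we choose directions opposite to all of them. For this reason no uniqueness statement is needed.

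Our geometric tools are due to Young \cite{You14}, who introduced downward links at infinity to study horospheres in buildings, and to Leuzinger--Young, whose article \cite{LY17} is the closest to ours in method. For a single horoball in a symmetric space they use apartments opposite to a given chamber, unions of such apartments with a common chamber, maps to the boundary built simplex by simplex, and the acuteness of Weyl chambers. They also obtain lower bounds from spheres in opposite flats. Lemmas~\ref{lem:bouquet} and~\ref{lem:general_position} adapt \cite[Sections~3.3 and~3.4]{LY17} to several chambers at once. For arbitrary rational rank, \cite{LY21} uses random chambers and homogeneous dynamics to come logarithmically close to the orbit, and then retracts the symmetric space onto its thick part. For buildings there is no such retraction. What we add is the combination of Propositions~\ref{prop:field} and~\ref{prop:descent}, which reaches bounded height directly.

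The height estimates in Lemma~\ref{lem:height} are a variant of Siegel's conjecture on distances in Siegel sets, proved for symmetric spaces in \cite{Ji98,Leu04}. The idea of bounding the finiteness length from above by spheres that surround points of great height is taken from Bux--Wortman \cite{BW07}. A different approach, which yields finiteness properties in a smaller range of dimensions, is due to Bestvina--Eskin--Wortman \cite{BEW13}.

\subsection{Organization of the article}
Section~\ref{sec:finiteness} translates the finiteness properties of $\Lambda$ into properties of the sets $X_t$. The field of directions is constructed in Section~\ref{sec:geometry}, and the chambers $c_\kappa$ are found in Section~\ref{sec:reduction}. Theorems~\ref{thm:compression} and~\ref{thm:main} are proved in Section~\ref{sec:proof}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Finiteness properties and the height function}\label{sec:finiteness}

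\subsection{The height function}
The following notation is in force throughout.

\begin{convention}\label{conv:general}
\begin{enumerate}
\item $k$, $S$, $\bfG$ and $d$ are as in Theorem~\ref{thm:main}, and $G$, $H$, $\Gamma$, $W$ and $\Lambda$ are as in Subsection~\ref{sec:definitions}.
\item $G$ is identified with $G \times \{1\} \subseteq \bfG(\A)$. The components of $g \in \bfG(\A)$ are denoted by $g_G$ and $g_H$, and $g$ acts on $X$ through $g_G$.
\item $X$ is triangulated by its barycentric subdivision, and $D > 0$ bounds the diameters of the simplices. The metric and the base point $o$ are specified in Subsection~\ref{sec:buildings}, and $h$ and $X_t$ are given by \eqref{eq:height}.
\end{enumerate}
\end{convention}

Thus $X$ is a locally finite CAT(0) complex in which every simplex is a face of a $d$-simplex. The group $G$ acts on it continuously, properly and cocompactly by simplicial isometries. The height is $1$-Lipschitz, and it is almost invariant in the following sense.

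\begin{lemma}\label{lem:invariance}
For every compact set $W' \subseteq H$, the difference $\abs{h(\gamma.x) - h(x)}$ is bounded uniformly in $x \in X$ and $\gamma \in \Gamma \cap (G \times W')$.
\end{lemma}

\begin{proof}
We may assume that $W'$ is symmetric. Let $\Lambda' \defeq \Gamma \cap (G \times W'W)$. The closure of its projection to $H$ is compact and is covered by the interiors of the sets $W\lambda_H$ with $\lambda \in \Lambda'$. Hence $\Lambda' \subseteq \Lambda F$ for a finite set $F \subseteq \Lambda'$. For $\gamma$ as in the statement, every point of $\gamma\Lambda.o \subseteq \Lambda F.o$ therefore has height at most $r \defeq \max_{f \in F}\dist(o,f.o)$. It follows that $h(\gamma.x) \le \dist(\gamma.x,\gamma\Lambda.o) + r = h(x) + r$. The same applies to $\gamma^{-1}$.
\end{proof}

\subsection{A finiteness criterion}
The next lemma is a standard nerve argument, which also appears in \cite[Section~2]{HW22}.

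\begin{lemma}\label{lem:criterion}
The set $\Lambda$ is of type $F_n$ (respectively $\FP_n$) if and only if $(X_t)_t$ is essentially $(n-1)$-connected (respectively essentially $(n-1)$-acyclic).
\end{lemma}

\begin{proof}
Cover $X_t$ by the open $t$-balls around the points $\lambda.o$, indexed by $\lambda \in \Lambda$, and let $N_t$ be the nerve. Balls are convex, so the homotopy colimit of the cover maps to $X_t$ and to $N_t$ by homotopy equivalences \cite[Section~4.G]{Hat02}. These maps commute with increasing $t$. We may therefore replace $(X_t)_t$ by $(N_t)_t$.

If $\lambda$ and $\lambda'$ are adjacent in $N_t$, then $\lambda^{-1}\lambda'$ lies in the intersection of $\Gamma$ with the compact set $\{g \in G \mid \dist(g.o,o) \le 2t\} \times W^2$. This intersection is finite, so $N_t \subseteq \VR_{t'}\Lambda$ for some $t'$. Conversely, if $\lambda$ and $\lambda'$ are adjacent in $\VR_t\Lambda$, there are only finitely many possibilities for $\lambda^{-1}\lambda'$, so $\dist(\lambda.o,\lambda'.o)$ is bounded. Hence $\VR_t\Lambda \subseteq N_{t'}$ for some $t'$. The two families are thus cofinal in each other, and the lemma follows.
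\end{proof}

\section{Geometry of the building at infinity}\label{sec:geometry}

In this section we construct the field of directions. The set $\Lambda$ plays no role here.

\subsection{Euclidean and spherical buildings}\label{sec:buildings}
Let $\frg$ be the Lie algebra of $\bfG$. We make the following choices.

\begin{convention}\label{conv:tori}
\begin{enumerate}
\item $\bfT$ is a maximal $k$-split torus and $\bfP \supseteq \bfT$ is a minimal $k$-parabolic. For $s \in S$, the group $\bfT_s$ is a maximal $k_s$-split torus and $\bfP_s$ is a minimal $k_s$-parabolic with $\bfT \subseteq \bfT_s \subseteq \bfP_s \subseteq \bfP$.
\item $B \defeq \prod_{s \in S} \bfP_s(k_s) = Z \ltimes U$, where $Z$ comes from the centralizers of the $\bfT_s$ and $U$ from the unipotent radicals of the $\bfP_s$.
\item $\Sigma_s \defeq X_*(\bfT_s) \otimes \R$ carries the Weyl group invariant scalar product
\begin{equation}\label{eq:killing}
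\gen{v,w} \defeq \sum\nolimits_{\beta} (\dim \frg_\beta)\, \beta(v)\beta(w),
\end{equation}
where $\beta$ runs over the weights of $\bfT_s$ on $\frg$.
\item $\Sigma$ is the orthogonal sum of the $\Sigma_s$. Its origin is $o$, and $\Sigma^+ \subseteq \Sigma$ is the closed Weyl chamber determined by the $\bfP_s$.
\item $\nu \colon B \to \Sigma$ is the homomorphism with $\chi(\nu(b)_s) = \log\abs{\chi(b_s)}_s$ for all $s \in S$ and all $k_s$-characters $\chi$ of $\bfP_s$. Absolute values are normalized so that the product formula holds.
\end{enumerate}
\end{convention}

We use the following standard facts; see \cite[\S\S1--2]{Tit79}, \cite[Chapter~11]{AB08} and \cite[\S\S4--5]{BT65}.
\begin{enumerate}[({B}1)]
\item The space $\Sigma$ is an apartment of $X$, and we give $X$ the corresponding metric. The group $Z$ acts on $\Sigma$ by translations via $\nu$, the image $\nu(Z)$ is a lattice in $\Sigma$, and $X = U.\Sigma$. In particular, $B$ is cocompact on $X$, and $G = BM_0$ for some compact set $M_0$. The retraction $\rho \colon X \to \Sigma$ along the $U$-orbits is $1$-Lipschitz and satisfies $\rho(b.x) = \rho(x) + \nu(b)$ for $b \in B$.
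\item The visual boundary $\partial X$, with the angular metric, is a spherical building of dimension $d-1$. The boundaries of $\pm\Sigma^+$ are opposite chambers $c_\pm$, the stabilizer of $c_+$ is $B$, and $G$ is transitive on ordered pairs of opposite chambers. Opposite chambers $c,e$ lie in a unique apartment $A(c,e)$, which is a translate of $\partial\Sigma$.
\item The space of chambers $\Ch = G/B$ is compact. For every $c = g.c_+$ the set $c\op$ of chambers opposite to $c$ (the big Bruhat cell) is open and dense in $\Ch$. If $U_c \defeq gUg^{-1}$ and $e \in c\op$, then $u \mapsto u.e$ is a homeomorphism $U_c \to c\op$.
\end{enumerate}
Chambers are always taken to be closed. For $x \in X$ and $\xi \in \partial X$ let $t \mapsto \varphi_t(x,\xi)$ be the unit speed ray from $x$ to $\xi$. Since $X$ is CAT(0), the point $\varphi_t(x,\xi)$ depends continuously on $(t,x,\xi)$, and
\begin{equation}\label{eq:parallel}
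\dist(\varphi_t(x,\xi),\varphi_t(y,\xi)) \le \dist(x,y),
\end{equation}
see \cite[Chapters~II.8--9]{BH99}.

\subsection{Chambers in general position}
We need a quantitative form of opposition.

\begin{definition}
A chamber $e$ is \emph{$r$-opposite to $c$ at $x \in X$} if $(c,e) = g.(c_+,c_-)$ for some $g \in G$ with $\dist(g.o,x) \le r$.
\end{definition}

This relation is $G$-invariant, and replacing $x$ by $y$ increases $r$ by at most $\dist(x,y)$. Let $Q_r \subseteq \Ch^2$ be the set of pairs that are $r$-opposite at $o$. Then
\begin{equation}\label{eq:compact_open}
\parbox{.8\textwidth}{each $Q_r$ is compact, and every pair of opposite chambers lies in the interior of some $Q_r$.}
\end{equation}
The first claim holds because the action is proper. By transitivity it suffices to check the second for $(c_+,c_-)$. Two applications of (B3) show that any nearby pair has the form $u'u.(c_+,c_-)$ with $u' \in U_{c_-}$ and $u \in U$ close to $1$, which proves the claim.

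By a \emph{bouquet} we mean a non-empty finite union of apartments of $\partial X$ that have a chamber in common. The usual proof of the Solomon--Tits theorem applies to bouquets.

\begin{lemma}\label{lem:bouquet}
Every bouquet is $(d-2)$-connected.
\end{lemma}

\begin{proof}
A sphere of dimension at most $d-2$ can be homotoped into the $(d-2)$-skeleton of the bouquet. No point of this skeleton is antipodal to the barycenter of the common chamber. Since $\partial X$ is CAT(1), we can contract the sphere to the barycenter along geodesics. These stay in the bouquet because apartments are convex.
\end{proof}

\begin{lemma}[General position]\label{lem:general_position}
For all $n \ge 1$ and $r \ge 0$ there is an $r' \ge 0$ with the following property. Let $x \in X$, let $0 \le l,m \le n$, and let $c_1,\dots,c_l,e_1,\dots,e_m$ be chambers such that every $e_j$ is $r$-opposite to every $c_i$ at $x$. Then there is a bouquet of at most $n$ apartments that contains all $e_j$, and all of whose chambers are $r'$-opposite to every $c_i$ at $x$.
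\end{lemma}

\begin{proof}
We may fix $l$ and $m$, and by cocompactness we may assume that $x = o$. By \eqref{eq:compact_open} the admissible tuples then form a compact subset of $\Ch^{l+m}$. So it suffices to find an $r'$ that works in a neighborhood of a given tuple. For this purpose we may assume that $m \ge 1$, because by (B3) there is a chamber opposite to all $c_i$.

Fix $j$, choose $e \in e_j\op$, and let $A \defeq A(e_j,e)$. For $u \in U_{e_j}$ we have $A(e_j,u.e) = u.A$. If $a$ is a chamber of $A$, then $u.a$ is opposite to $c_i$ if and only if $u^{-1}.c_i \in a\op$. Since $c_i \in e_j\op$, this is an open and dense condition on $u$ by (B3). There are finitely many pairs $(a,i)$. Using (B3) again, we see that the set
\[
\{e_* \in e_j\op \mid \text{all chambers of } A(e_j,e_*) \text{ are opposite to all } c_i\}
\]
is open and dense in $\Ch$. Choose $e_*$ in the intersection of these sets for $j = 1,\dots,m$.

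Now let $(c_i',e_j')_{i,j}$ be a tuple close to the given one. By (B3) we have $e_j' = u_j.e_j$ with $u_j \in U_{e_*}$ close to $1$. Thus the bouquet
\[
\bigcup\nolimits_j A(e_j',e_*) = \bigcup\nolimits_j u_j.A(e_j,e_*)
\]
consists of the chambers $u_j.a$ with $a \subseteq A(e_j,e_*)$. The finitely many opposite pairs $(c_i,a)$ lie in the interior of a single $Q_{r'}$ by \eqref{eq:compact_open}. Hence all pairs $(c_i',u_j.a)$ lie in $Q_{r'}$ once the tuple is close enough.
\end{proof}

\subsection{Fields of opposite directions}

\begin{proposition}\label{prop:field}
Suppose that a chamber $c_\kappa \in \Ch$ is given for every $d$-simplex $\kappa$ of $X$. Then there are a constant $R \ge 0$ and a continuous map $\xi \colon X^{(d-1)} \to \partial X$ such that, for all $\kappa$ and all $x \in \partial\kappa$, the point $\xi(x)$ lies in a chamber that is $R$-opposite to $c_\kappa$ at $x$.
\end{proposition}

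\begin{proof}
For a simplex $\sigma$ let $\Ch_\sigma \defeq \{c_\kappa \mid \kappa \supseteq \sigma\}$. These sets have uniformly bounded size, and $\Ch_\sigma \subseteq \Ch_\tau$ if $\tau$ is a face of $\sigma$. By induction on $j = 0,\dots,d-1$ we construct constants $n_j$ and $r_j$ and, for every $j$-simplex $\sigma$, a bouquet $\Omega_\sigma$ with at most $n_j$ chambers such that
\begin{enumerate}[(i)]
\item $\Omega_\tau \subseteq \Omega_\sigma$ for every face $\tau$ of $\sigma$;
\item all chambers of $\Omega_\sigma$ are $r_j$-opposite to all members of $\Ch_\sigma$ at the barycenter of $\sigma$.
\end{enumerate}
For $j = 0$ this is Lemma~\ref{lem:general_position} with $m = 0$. For $j > 0$ consider the chambers of the bouquets $\Omega_\tau$, where $\tau$ runs over the facets of $\sigma$. There are at most $(j+1)n_{j-1}$ of them. Since $\Ch_\sigma \subseteq \Ch_\tau$, they are $(r_{j-1}+D)$-opposite to all members of $\Ch_\sigma$ at the barycenter of $\sigma$. So Lemma~\ref{lem:general_position} provides $\Omega_\sigma$, with constants that do not depend on $\sigma$.

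We now define $\xi$ skeleton by skeleton so that $\xi(\sigma) \subseteq \Omega_\sigma$. On vertices any choice will do. If $1 \le \dim\sigma \le d-1$, then by (i) the sphere $\partial\sigma$ is already mapped to $\Omega_\sigma$, and this map extends over $\sigma$ by Lemma~\ref{lem:bouquet}. By (ii) we can take $R \defeq r_{d-1} + D$.
\end{proof}

\section{Reduction theory}\label{sec:reduction}

This section is devoted to the proof of the following proposition.

\begin{proposition}[Descending directions]\label{prop:descent}
The height $h$ is unbounded. Moreover, there are constants $\eps \in (0,1)$ and $C \ge 0$ and, for every $d$-simplex $\kappa$, a chamber $c_\kappa \in \Ch$ with the following property. If $x \in \kappa$ and if $\xi$ lies in a chamber that is $r$-opposite to $c_\kappa$ at $x$, then
\[
h(\varphi_t(x,\xi)) \le h(x) - \eps t + 2r + C \quad \text{for } 0 \le t \le \eps h(x).
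\]
\end{proposition}

We write $O(1)$ for numbers or vectors that are bounded in terms of the data in Conventions~\ref{conv:general} and~\ref{conv:tori} alone. Likewise, a \emph{fixed} compact set depends only on these data.

\subsection{The adelic input}
Let $\abs{\cdot}$ denote the idele norm. Let $\bfP(\A)^0$ be the group of all $p \in \bfP(\A)$ with $\abs{\chi(p)} = 1$ for every $k$-character $\chi$ of $\bfP$. It contains $\bfP(k)$ by the product formula. The following classical theorem can be found in \cite{God64} for number fields and in \cite[\S2]{Har69} for function fields; see \cite{Spr94} for a uniform treatment.

\begin{theorem}\label{thm:siegel}
\begin{enumerate}[(i)]
\item The quotient $\bfP(k)\backslash\bfP(\A)^0$ is compact.
\item There are a number $\theta > 0$ and a compact set $M \subseteq \bfG(\A)$ such that
\[
\bfG(\A) = \Gamma\, \bfP(\A)^0\, T_\theta\, M,
\]
where $T_\theta$ is the set of all $a \in \bfT(\A)$ with $\abs{\alpha(a)} \ge \theta$ for every simple $k$-root $\alpha$ determined by $\bfP$.\qed
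\end{enumerate}
\end{theorem}

Embed $E \defeq X_*(\bfT) \otimes \R$ diagonally into $\Sigma$, and let $E^+ \subseteq E$ be the closed Weyl chamber determined by $\bfP$. We have $E^+ \ne \{0\}$ because $\bfG$ is isotropic, and $E^+ \subseteq \Sigma^+$ because $\bfP_s \subseteq \bfP$. Restriction to $\bfT$ identifies the $k$-characters of $\bfP$ with a lattice in the dual of $E$. So there is a continuous homomorphism $\mu \colon \bfP(\A) \to E$ with kernel $\bfP(\A)^0$ such that
\[
\chi(\mu(p)) = \frac{1}{\abs{S}} \log\abs{\chi(p)} \quad \text{for all $k$-characters $\chi$ of $\bfP$.}
\]
If $k$ is a function field, $\mu$ has discrete image. If $k$ is a number field, $\mu$ has a continuous section with values in the points of $\bfT$ at an infinite place. In both cases every bounded subset of the image lies in the image of a compact set. Theorem~\ref{thm:siegel} therefore yields:
\begin{enumerate}[({R}1)]
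\item If $p \in \bfP(\A)$ and $\mu(p) = O(1)$, then $p = \gamma q$ with $\gamma \in \bfP(k)$ and $q$ in a fixed compact subset of $\bfP(\A)$.
\item Every $g \in \bfG(\A)$ can be written as $g = \gamma p m$, where $\gamma \in \Gamma$, $m \in M$, and $p \in \bfP(\A)$ satisfies $\dist(\mu(p),E^+) = O(1)$.
\end{enumerate}

\subsection{Estimating the height}
For each weight $\alpha$ of $\bfT$ on $\frg$, including $\alpha = 0$, the centralizer of $\bfT$ acts on the weight space $\frg_\alpha$. This centralizer is a Levi factor of $\bfP$, so the determinant of the action extends to a $k$-character $\delta_\alpha$ of $\bfP$. Grouping the weights in \eqref{eq:killing} by their restriction to $\bfT$, we get $\gen{v,w} = \sum_{s \in S}\sum_\alpha \alpha(v)\delta_\alpha(w_s)$ for $v \in E$ and $w \in \Sigma$. Taking $w = \mu(p)$ gives
\begin{equation}\label{eq:mu}
\gen{v,\mu(p)} = \sum\nolimits_\alpha \alpha(v) \log\abs{\delta_\alpha(p)} \qquad (v \in E,\ p \in \bfP(\A)).
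\end{equation}
Taking $w = \nu(b)$ gives $\gen{v,\nu(b)} = \gen{v,\mu(b)}$ for $b \in B$. In other words, $\mu|_B = \pr \circ\, \nu$, where $\pr \colon \Sigma \to E$ is the orthogonal projection. By (B1) the map
\[
\eta \defeq \pr \circ\, \rho \colon X \to E
\]
is therefore $1$-Lipschitz and satisfies $\eta(b.x) = \eta(x) + \mu(b)$ for $b \in B$. In particular, $\eta(b.o) = \mu(b)$.

\begin{lemma}\label{lem:height}
The following hold for all $x \in X$.
\begin{enumerate}[(i)]
\item $h(x) \le \norm{\eta(x)} + O(1)$.
\item $h(x) \ge \gen{v,\eta(x)} - O(1)$ for every unit vector $v \in E^+$.
\item There is a $\gamma \in \Gamma$, with $\gamma_H$ in a fixed compact set, such that $\dist(\eta(\gamma.x),E^+) = O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $B$ is cocompact on $X$, we may assume that $x = b.o$ with $b \in B$. Choose $z \in Z$ with $\nu(z) = -\mu(b) + O(1)$. Then
\[
\dist(x,bz.o) = \norm{\nu(z)} = \norm{\eta(x)} + O(1) \quad \text{and} \quad \mu(bz) = O(1).
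\]
Write $bz = \gamma q$ as in (R1). Since $\gamma_H = q_H^{-1}$ lies in a fixed compact set, Lemma~\ref{lem:invariance} gives $h(bz.o) = h(q.o) + O(1) = O(1)$, and (i) follows.

(ii) The function $\gen{v,\eta(\cdot)}$ is $1$-Lipschitz, so it suffices to bound it from above on $\Lambda.o$. Write $\lambda \in \Lambda$ as $\lambda = bm$ with $b \in B$ and $m \in M_0 \times W$. Then $\eta(\lambda.o) = \mu(b) + O(1)$.

Let $\frw \subseteq \frg$ be one of the finitely many $\bfP$-invariant sums of weight spaces $\frg_\alpha$. Fix a $k$-rational vector $y \in \bigwedge^{\dim\frw}\frg$ that spans the top exterior power of $\frw$. The group $\bfP$ acts on $y$ by the character $\delta_\frw \defeq \prod_{\frg_\alpha \subseteq \frw}\delta_\alpha$, so
\[
m^{-1}y = \lambda^{-1}by = \delta_\frw(b)\cdot\lambda^{-1}y.
\]
With respect to a fixed $k$-basis, $\lambda^{-1}y$ has some coordinate $a \in k^\times$. The idele $\delta_\frw(b)a$ is a coordinate of $m^{-1}y$. It thus lies in a fixed compact subset of $\A$, so its norm is bounded from above. By the product formula, $\log\abs{\delta_\frw(b)} \le O(1)$.

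Now let $t_1 > \dots > t_n$ be the values of the weights $\alpha$ at $v$, and let $\frw_j$ be the sum of the $\frg_\alpha$ with $\alpha(v) \ge t_j$. These spaces are $\bfP$-invariant because $v \in E^+$. Moreover $\frw_n = \frg$, and $\delta_\frg$ is trivial because $\bfG$ has no non-trivial characters. Summation by parts in \eqref{eq:mu} yields
\[
\gen{v,\mu(b)} = \sum_{j=1}^{n-1} (t_j - t_{j+1}) \log\abs{\delta_{\frw_j}(b)} \le O(1).
\]

(iii) We may assume that $x = g.o$ with $g \in G$. Write $g = \gamma_1pm$ as in (R2). Choose $z \in Z$ with $\mu(z) = \mu(p) + O(1)$, and write $pz^{-1} = \gamma_2q$ as in (R1). Then $\gamma \defeq (\gamma_1\gamma_2)^{-1}$ satisfies $\gamma g = qzm$. In particular, $\gamma_H = q_Hm_H$ lies in a fixed compact set.

Next write $qz = bm'$ with $b \in B$ and $m' \in M_0 \times \{q_H\}$. Then $m' = b^{-1}qz$ lies in a fixed compact subset of $\bfP(\A)$, so $\mu(m') = O(1)$. Since $\gamma.x = bm'm.o$, we conclude that
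\[
\eta(\gamma.x) = \mu(b) + O(1) = \mu(qz) + O(1) = \mu(p) + O(1). \qedhere
\]
\end{proof}

\subsection{Descending directions}
The next lemma is where we use that $\bfG$ is absolutely almost simple and not merely semisimple.

\begin{lemma}\label{lem:acute}
There is an $\eps \in (0,1/2]$ such that $\gen{v,w} \ge 2\eps\norm{v}\norm{w}$ for all $v \in E^+$ and $w \in \Sigma^+$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that $\gen{v,w} > 0$ if $v,w \ne 0$. All components $v_s$ of $v$ are non-zero, so it is enough to see that non-zero dominant vectors $v_s,w_s \in \Sigma_s$ have positive scalar product. The root system of $\bfG$ over $k_s$ is irreducible \cite[\S5]{BT65}. Hence the Weyl group orbit of $w_s$ spans $\Sigma_s$ and sums to zero, and therefore $\gen{v_s,\cdot}$ takes a positive value on it. As both vectors are dominant, the maximum over the orbit is attained at $w_s$.
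\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
For $v \in E^+ \subseteq X$ we have $\eta(v) = v$. So $h(v) \ge \norm{v} - O(1)$ by Lemma~\ref{lem:height}(ii), and $h$ is unbounded.

Let $\eps$ be as in Lemma~\ref{lem:acute}. Given $\kappa$, apply Lemma~\ref{lem:height}(iii) to its barycenter to obtain $\gamma$, and put $c_\kappa \defeq \gamma^{-1}.c_+$. Let $x \in \kappa$. Then $\eta(\gamma.x) = v + O(1)$ for some non-zero $v \in E^+$. By Lemma~\ref{lem:invariance} and Lemma~\ref{lem:height}(i),(ii),
\[
h(x) = h(\gamma.x) + O(1) = \norm{v} + O(1).
\]
After rescaling $v$, which moves it by $O(1)$, we may assume that $\norm{v} = h(x)$.

By the assumption on $\xi$ there is a $g \in G$ with $g.c_+ = c_\kappa$, $\xi \in g.c_-$ and $\dist(g.o,x) \le r$. Thus $\varphi_t(g.o,\xi) = g.(-tw)$ for a unit vector $w \in \Sigma^+$. The element $b \defeq \gamma_Gg$ fixes $c_+$ and hence lies in $B$. The vector $\mu(b) = \eta(\gamma g.o)$ is within distance $r + O(1)$ of $v$. Using \eqref{eq:parallel}, Lemma~\ref{lem:invariance}, Lemma~\ref{lem:height}(i) and $\pr(v) = v$, in this order, we find
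\begin{align*}
h(\varphi_t(x,\xi)) &\le h(g.(-tw)) + r\\
&\le h(b.(-tw)) + r + O(1)\\
&\le \norm{\mu(b) - t\pr(w)} + r + O(1)\\
&\le \norm{v - tw} + 2r + O(1).
\end{align*}
Finally, for $0 \le t \le \eps h(x)$ Lemma~\ref{lem:acute} gives
\[
\norm{v - tw}^2 \le h(x)^2 - 4\eps t h(x) + t^2 \le (h(x) - \eps t)^2. \qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\eps$, $C$ and $(c_\kappa)_\kappa$ be as in Proposition~\ref{prop:descent}. Let $R$ and $\xi$ be obtained from these chambers by Proposition~\ref{prop:field}.

\subsection{Compression}

\begin{proof}[Proof of Theorem~\ref{thm:compression}]
Put $K \defeq D + 2R + C$. We deform $f$ in two stages. First, by simplicial approximation, $f$ is homotopic to a map $f' \colon Y \to X^{(d-1)}$ in such a way that each point moves within a single simplex. This raises heights by at most $D$. Second, we move each point $x = f'(y)$ along the path
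\[
u \mapsto \varphi_{u\eps h(x)}(x,\xi(x)), \qquad u \in [0,1],
\]
which depends continuously on $y$. Since $x$ lies in the boundary of some $d$-simplex, Proposition~\ref{prop:descent} applies with $r = R$. It bounds the height at time $u$ by $(1 - u\eps^2)h(x) + 2R + C$.

Altogether, the image of $y$ has height at most $h(f(y)) + K$ during this deformation, and at most $(1-\eps^2)h(f(y)) + K$ at its end. We now repeat the procedure. After $n$ rounds the image of $y$ has height at most
\[
(1-\eps^2)^n h(f(y)) + K/\eps^2.
\]
So with $L \defeq K + K/\eps^2$ its height never exceeds $h(f(y)) + L$. Since $Y$ is compact, its image lies in $X_L$ after finitely many rounds.
\end{proof}

By Lemma~\ref{lem:criterion}, Theorem~\ref{thm:main} follows from the next two propositions.

\subsection{The lower bound}

\begin{proposition}
For all $t > 0$ and $0 \le i \le d-2$, the inclusion $X_t \hookrightarrow X_{t+L}$ is trivial on $\pi_i$ and on $\tilde H_i$.
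\end{proposition}

\begin{proof}
Every class in $\pi_i(X_t)$ or $\tilde H_i(X_t)$ comes from a map $Y_0 \to X_t$, where $Y_0$ is a finite simplicial complex of dimension at most $i$. Since $X$ is contractible, this map extends to a map $f \colon Y \to X$ on the cone $Y$ over $Y_0$. Apply Theorem~\ref{thm:compression} to $f$. On $Y_0$ the homotopy stays in $X_{t+L}$, and $f_1|_{Y_0}$ extends over the cone within $X_L$. Hence $f|_{Y_0}$ is null-homotopic in $X_{t+L}$.
\end{proof}

\subsection{The upper bound}

\begin{proposition}
For every $t \ge L$ there is a map $S^{d-1} \to X_L$ that represents a non-zero class in $\tilde H_{d-1}(X_t)$. In particular, $X_L \hookrightarrow X_t$ is non-trivial on $\pi_{d-1}$ and on $\tilde H_{d-1}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:general_position} with $l = 1$ and $m = 0$, there are an $r \ge 0$ and an apartment $\Sigma'$ of $X$ such that all chambers of $\partial\Sigma'$ are $r$-opposite to $c_+$ at $o$. Enlarge $r$ so that $\Sigma'$ contains a point $o'$ with $\dist(o,o') \le r$, and so that every point of $X$ is within distance $r$ of $B.o$.

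Since $h$ is unbounded, we can choose a point $x$ with
\begin{equation}\label{eq:deep}
h(x) \ge t + 2r \quad \text{and} \quad \eps^2h(x) > 8r + C + L.
\end{equation}
Let $\kappa$ be a $d$-simplex containing $x$. Pick $g \in G$ with $g.c_+ = c_\kappa$. Multiplying $g$ on the right by an element of $B$, we can arrange that $\dist(g.o,x) \le r$. Then all chambers of $\partial(g.\Sigma')$ are $2r$-opposite to $c_\kappa$ at $x$. The point $x' \defeq g.o'$ satisfies $\dist(x,x') \le 2r$, so $h(x') \ge h(x) - 2r \ge t$.

Let $Y$ be the $(d-1)$-sphere of radius $\eps h(x)$ around $x'$ in $g.\Sigma'$. The retraction of $X$ onto $g.\Sigma'$ centered at an alcove containing $x'$ preserves distances from $x'$ \cite[Theorem~11.16]{AB08}. It therefore retracts $X \setminus \{x'\}$ onto $g.\Sigma' \setminus \{x'\}$, and so $Y$ represents a non-zero class in $\tilde H_{d-1}(X \setminus \{x'\})$.

The points of $Y$ are the $\varphi_{\eps h(x)}(x',\zeta)$ with $\zeta \in \partial(g.\Sigma')$. By \eqref{eq:parallel}, Proposition~\ref{prop:descent} and \eqref{eq:deep}, their height is at most
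\[
(1-\eps^2)h(x) + 6r + C < h(x') - L.
\]
Hence the homotopy that Theorem~\ref{thm:compression} provides for the inclusion $Y \hookrightarrow X$ avoids $x'$. It ends in a map $Y \to X_L$ which is still non-zero in $\tilde H_{d-1}(X \setminus \{x'\})$. Since $X_t \subseteq X \setminus \{x'\}$, this map is non-zero in $\tilde H_{d-1}(X_t)$ as well.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
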